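\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\charfun}{\mathbf 1}
\DeclareMathOperator{\BMO}{BMO}

\begin{document}
\title[L\'epingle's inequality for splines]{A Short Proof of L\'epingle's Inequality for Spline Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of M.~Passenbrunner's extension of
D.~L\'epingle's $L_1(\ell_2)$-inequality to orthogonal spline projections. It
consists of one pointwise estimate on a fixed partition and a telescoping sum.
In terms of the regularity parameter $\gamma$ of the filtration, the resulting
constant is of order $\sqrt{\log(2\gamma)}$, which in general cannot be
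improved. We also show that the estimate behind $H_1$-$\BMO$ duality for splines
needs no regularity assumption.
\end{abstract}
\maketitle

\section{Introduction}
Many theorems about martingales remain true when conditional expectations are
replaced by orthogonal projections onto spline spaces. This note simplifies the
proof of one of them. We first fix the setting. An \emph{interval
$\sigma$-algebra} $\mathscr F$ is one generated by a partition of $[0,1]$ into
finitely many intervals of positive length, and an \emph{interval filtration} is
an increasing sequence $(\mathscr F_n)_{n\geq0}$ of such $\sigma$-algebras. The
space $\mathscr S_k(\mathscr F)$ of splines of order $k$ consists of the
$C^{k-2}$ functions that are polynomials of degree less than $k$ on the atoms of
$\mathscr F$ (no continuity is required for $k=1$). Given positive integers
$k,k'$, we write $P_n$ and $P_n'$ for the $L_2$-orthogonal projections onto
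$\mathscr S_k(\mathscr F_n)$ and $\mathscr S_{k'}(\mathscr F_n)$.

For every interval filtration, these projections are uniformly bounded on $L_1$
\cite{Shadrin}, and they satisfy Doob's inequalities \cite{PS} and a martingale
convergence theorem \cite{MP}. M.~Passenbrunner \cite[Theorem~4.1]{P} added to
this list the inequality
\begin{equation}\label{eq:lepingle}
 \Big\|\Big(\sum_n (P_{n-1}'f_n)^2\Big)^{1/2}\Big\|_1
 \leq C\,\Big\|\Big(\sum_n f_n^2\Big)^{1/2}\Big\|_1,
 \qquad f_n\in\mathscr S_k(\mathscr F_n).
\end{equation}
Here $C$ depends on $k$, $k'$ and on an upper bound $\gamma$ for the ratios of
the lengths of consecutive B-spline supports in the spaces
$\mathscr S_k(\mathscr F_n)$. For conditional expectations, \eqref{eq:lepingle}
is due to D.~L\'epingle \cite{Lepingle}.

The proof in \cite{P}, the only one we know of for splines, follows L\'epingle
and C.~Herz \cite{Herz} and argues by duality. It needs two substitutes for
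martingale properties, both of which compare different partitions:
\begin{enumerate}[(i)]
 \item a tower property for positive operators dominating the projections
 \cite[Proposition~3.2, Corollary~3.3]{P},
 \item increasing spline majorants of the square functions
 $S_n=(\sum_{\ell\leq n}f_\ell^2)^{1/2}$, whose integrals are controlled by a
 combinatorial selection of disjoint sets
 \cite[Proposition~3.4, Lemma~3.5]{P}.
\end{enumerate}

Our proof uses neither of them, and it does not use duality. Let $T_n$ be a
positive operator dominating $P_n'$ and put $\delta_n=S_n-S_{n-1}$. Then
$f_n^2=\delta_n(\delta_n+2S_{n-1})$, and hence
\[
 (T_{n-1}|f_n|)^2\leq T_{n-1}\delta_n\cdot
 \big(T_{n-1}\delta_n+2\,T_{n-1}S_{n-1}\big).
\]
The increments $\delta_n$ telescope after integration. The remaining term
$T_{n-1}S_{n-1}$ involves only \emph{one} partition, and
Proposition~\ref{prop:key} bounds it by an integrable maximal function. This
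gives \eqref{eq:lepingle} with $C=C_{k,k'}\sqrt{\log(2\gamma)}$
(Theorem~\ref{thm:main}), whereas the argument of \cite{P} loses a power of
$\gamma$. Apart from textbook facts, we use only the bound from \cite{PS} for the
kernel of a single projection, on which \cite{P} rests as well.

The ingredients have the following origins. The use of positive dominating
operators is taken from \cite{P}, and applying the Cauchy--Schwarz inequality
with the running square function is Herz's idea. Splitting an increasing process
into its previous value and a summable increment goes back to B.~Davis
\cite{Davis}; see F.~Delbaen and W.~Schachermayer \cite{DS} for a short proof of
the martingale inequality in this spirit. Estimating sums of coefficients by the
maximal function of a power less than one is a standard device in the theory of
Triebel--Lizorkin spaces \cite{Peetre,FJ}.

The proof of \eqref{eq:lepingle} is contained in Sections~\ref{sec:prelim}
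and~\ref{sec:main}. Section~\ref{sec:apps}, which is not needed for it, recovers
the estimates behind the $H_1$-$\BMO$ duality of \cite{P} and discusses
sharpness.

\section{Preliminaries}\label{sec:prelim}
The notation $A\lesssim B$ means $A\leq CB$ with $C$ depending only on $k$ and
$k'$. In pointwise statements we disregard the endpoints of atoms.

\subsection{Properties of polynomials}
If $J$ is an interval with midpoint $\xi$ and $Q$ is a polynomial of degree less
than $k$, then
\begin{equation}\label{eq:poly}
 \sum_{\nu<k}|J|^\nu|Q^{(\nu)}(\xi)|
 \lesssim\Big(\frac1{|J|}\int_J|Q|^{1/2}\Big)^2 .
\end{equation}
Indeed, by scaling we may take $J=[0,1]$. Both sides are then continuous,
positively homogeneous functions on a finite-dimensional space that vanish only
at $Q=0$, so \eqref{eq:poly} follows by compactness.

\subsection{Properties of spline functions}
Let the interval $\sigma$-algebra $\mathscr F$ have the atoms
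$I_m=[t_{m-1},t_m]$, where $0=t_0<\dots<t_d=1$. Put $t_m=0$ for $m<0$ and
$t_m=1$ for $m>d$. The B-splines $N_1,\dots,N_{d+k-1}$ form a basis of
$\mathscr S_k(\mathscr F)$ (see \cite[Chapter~5]{DL}). They are non-negative and
sum to one, and $N_j$ has the support $E_j=[t_{j-k},t_j]$, which is the union of
the atoms $I_m$ with $j-k<m\leq j$. The \emph{$k$-regularity parameter}
$\gamma_k(\mathscr F)$ is the least $\gamma\geq1$ such that
\[
 \gamma^{-1}\leq |E_{j+1}|/|E_j|\leq\gamma,\qquad 1\leq j<d+k-1.
\]

The coefficients of a spline $F=\sum_j a_jN_j$ are given by the formula of
C.~de~Boor and G.~Fix \cite{dBF}: for any $\xi\in E_j$ that is not a knot,
\begin{equation}\label{eq:dBF}
 a_j=\sum_{\nu<k}(-1)^{k-1-\nu}\psi_j^{(k-1-\nu)}(\xi)\,F^{(\nu)}(\xi),
\end{equation}
where $\psi_j(t)=\frac1{(k-1)!}\prod_{j-k<m<j}(t_m-t)$. It yields the well-known
local stability of B-splines, which we need in the following form. For vectors,
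$|\cdot|$ is the Euclidean norm.

\begin{lem}\label{lem:coeff}
Let $F=\sum_j a_jN_j$ with $a_j\in\mathbb R^n$, and let $1\leq p\leq2$. Then
\[
 |a_j|\lesssim\Big(\frac1{|E_j|}\int_{E_j}|F|^{1/p}\Big)^p
 \qquad\text{for all } j.
\]
\end{lem}
\begin{proof}
By H\"older's inequality we may assume $p=2$. Taking the inner product of $F$
with a unit vector in the direction of $a_j$, we may also assume $n=1$. Let $\xi$
be the midpoint of a longest atom $J\subset E_j$, so that $|E_j|\leq k|J|$. Then
$|\psi_j^{(k-1-\nu)}(\xi)|\lesssim|J|^\nu$, and the claim follows from
\eqref{eq:dBF} and \eqref{eq:poly}.
\end{proof}

Let $I_{im}$ be the convex hull of $I_i\cup I_m$. The following consequence of
A.~Shadrin's theorem \cite{Shadrin} is \cite[Lemma~2.1]{PS}.

\begin{thm}\label{thm:kernel}
There is $q\in(0,1)$, depending only on $k'$, such that the kernel $K$ of the
orthogonal projection $P'$ onto $\mathscr S_{k'}(\mathscr F)$ satisfies
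\[
 |K(x,y)|\lesssim \frac{q^{|i-m|}}{|I_{im}|},\qquad x\in I_i,\ y\in I_m.
\]
\end{thm}
We fix such a $q$. Increasing it if necessary, we assume $q\geq1/4$.

\subsection{The maximal function}
For a function $u\geq0$ on $[0,1]$, set
\[
 \mathscr M^{(p)}u(x)=\sup_{I\ni x}\Big(\frac1{|I|}\int_I u^{1/p}\Big)^p,
\]
where $I$ runs through the subintervals of $[0,1]$. The Hardy--Littlewood maximal
theorem in $L_p$, with its usual constant \cite[Chapter~I, \S1]{Stein}, applied
to $u^{1/p}$ gives
\begin{equation}\label{eq:HL}
 \|\mathscr M^{(p)}u\|_1\lesssim\frac{\|u\|_1}{p-1},\qquad 1<p\leq2.
\end{equation}

\section{Main Results}\label{sec:main}
In Section~\ref{sec:T} we estimate a positive operator on one fixed partition.
In Section~\ref{sec:lepingle} we deduce L\'epingle's inequality.

\subsection{The positive operator $T$}\label{sec:T}
For an interval $\sigma$-algebra $\mathscr F$, define
\[
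 Tf(x)=\sum_m\frac{q^{|i-m|}}{|I_{im}|}\int_{I_m}f,\qquad x\in I_i.
\]
The kernel of $T$ is positive and symmetric, and $T1\leq2/(1-q)$. Together with
Theorem~\ref{thm:kernel}, this shows
\begin{equation}\label{eq:T}
 |P'f|\lesssim T|f|,\qquad \|Tf\|_1\lesssim\|f\|_1.
\end{equation}
Given $\gamma\geq1$, we define the exponent $p\in(1,2]$ by
\begin{equation}\label{eq:p}
 (2\gamma)^{p-1}=q^{-1/2},\qquad\text{so that}\qquad
 \frac1{p-1}\lesssim\log(2\gamma).
\end{equation}

\begin{prop}\label{prop:key}
Suppose that $\gamma_k(\mathscr F)\leq\gamma$. Let
$f_1,\dots,f_n\in\mathscr S_k(\mathscr F)$ and $S=(f_1^2+\dots+f_n^2)^{1/2}$.
Then
\[
 TS\lesssim\mathscr M^{(p)}S .
\]
\end{prop}
\begin{proof}
Write $(f_1,\dots,f_n)=\sum_ja_jN_j$ with $a_j\in\mathbb R^n$, so that
$S\leq\sum_j|a_j|\charfun_{E_j}$. Fix $x\in I_i$. Let $D_j$ be the convex hull
of $I_i\cup E_j$, and put $\rho_j=|D_j|/|E_j|$. The supports $E_\ell$ with $\ell$
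between $i$ and $j$ (inclusive) cover $D_j$, so
\begin{equation}\label{eq:a}
 \rho_j\leq(|i-j|+1)\gamma^{|i-j|}\leq(2\gamma)^{|i-j|}.
\end{equation}
Since $D_j$ contains both $x$ and $E_j$, Lemma~\ref{lem:coeff} gives
\begin{equation}\label{eq:b}
 |a_j|\lesssim\rho_j^{\,p}\,\mathscr M^{(p)}S(x).
\end{equation}
For each of the at most $k$ atoms $I_m\subset E_j$, we have $|m-j|<k$ and
$D_j\setminus E_j\subset I_{im}\setminus I_m$. The inclusion and
$|E_j|\geq|I_m|$ imply $\rho_j\leq|I_{im}|/|I_m|$. Hence
\begin{equation}\label{eq:c}
 T\charfun_{E_j}(x)=\sum_{m:\,I_m\subset E_j}q^{|i-m|}\frac{|I_m|}{|I_{im}|}
 \lesssim\frac{q^{|i-j|}}{\rho_j}.
\end{equation}
We multiply \eqref{eq:b} by \eqref{eq:c}, sum over $j$, and use \eqref{eq:a} and
\eqref{eq:p}:
\[
 TS(x)\lesssim\mathscr M^{(p)}S(x)\sum_jq^{|i-j|}\rho_j^{\,p-1}
 \leq\mathscr M^{(p)}S(x)\sum_jq^{|i-j|/2}.
\]
The last sum is at most $2/(1-q^{1/2})$.
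\end{proof}

\subsection{L\'epingle's inequality for splines}\label{sec:lepingle}

\begin{thm}\label{thm:main}
Let $k,k'$ be positive integers and let $(\mathscr F_n)$ be an interval
filtration with $\gamma:=\sup_n\gamma_k(\mathscr F_n)<\infty$. If
$f_n\in\mathscr S_k(\mathscr F_n)$ for all $n\geq1$, then
\[
 \Big\|\Big(\sum_n(P_{n-1}'f_n)^2\Big)^{1/2}\Big\|_1
 \lesssim\sqrt{\log(2\gamma)}\;\Big\|\Big(\sum_nf_n^2\Big)^{1/2}\Big\|_1 .
\]
\end{thm}
\begin{proof}
By monotone convergence, it suffices to consider sums over $1\leq n\leq N$. Let
$T_n$ be the operator $T$ associated with $\mathscr F_n$. Put
$S_n=(\sum_{\ell=1}^nf_\ell^2)^{1/2}$, $S_0=0$, $\delta_n=S_n-S_{n-1}\geq0$, and
\[
 A=\sum_{n=1}^NT_{n-1}\delta_n,\qquad B=\mathscr M^{(p)}S_N .
\]
By \eqref{eq:T}, \eqref{eq:HL} and \eqref{eq:p},
\[
 \|A\|_1\lesssim\sum_{n=1}^N\|\delta_n\|_1=\|S_N\|_1,\qquad
 \|B\|_1\lesssim\log(2\gamma)\,\|S_N\|_1 .
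\]
As $f_1,\dots,f_{n-1}\in\mathscr S_k(\mathscr F_{n-1})$ and $S_{n-1}\leq S_N$,
Proposition~\ref{prop:key} gives $T_{n-1}S_{n-1}\lesssim B$. Since
$f_n^2=\delta_n(\delta_n+2S_{n-1})$, estimate \eqref{eq:T} and the
Cauchy--Schwarz inequality for the positive kernel of $T_{n-1}$ yield
\[
 (P_{n-1}'f_n)^2
 \lesssim T_{n-1}\delta_n\cdot\big(T_{n-1}\delta_n+2\,T_{n-1}S_{n-1}\big)
 \lesssim T_{n-1}\delta_n\cdot(A+B).
\]
Summing over $n$, we get $\sum_n(P_{n-1}'f_n)^2\lesssim A(A+B)$. Therefore
\[
 \Big\|\Big(\sum_n(P_{n-1}'f_n)^2\Big)^{1/2}\Big\|_1
 \lesssim\|A\|_1^{1/2}\|A+B\|_1^{1/2}
 \lesssim\sqrt{\log(2\gamma)}\,\|S_N\|_1. \qedhere
\]
\end{proof}

\section{Applications}\label{sec:apps}
In \cite{P}, the tools (i) and (ii) from the introduction also serve to prove
$H_1$-$\BMO$ duality. We show that Lemma~\ref{lem:coeff} and
Proposition~\ref{prop:key} supply the two estimates needed there. We write
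$N_{n,j}$ and $E_{n,j}$ for the B-splines of $\mathscr S_k(\mathscr F_n)$ and
their supports, and we keep the notation $S_n$, $\delta_n$, $T_n$.

\subsection{A duality estimate for arbitrary filtrations}
The next result is \cite[Theorem~3.6]{P} with its regularity hypothesis removed.
The new point is the choice of the majorants $g_n$; the concluding computation is
that of \cite{Herz,P}.

\begin{thm}\label{thm:duality}
Let $(\mathscr F_n)$ be any interval filtration,
$f_n\in\mathscr S_k(\mathscr F_n)$ and $h_n\in L_2$. Then, for all $N$,
\[
 \sum_{n=1}^N\int_0^1|f_nh_n|\lesssim\|S_N\|_1\cdot
 \max_{1\leq n\leq N}\Big\|P_n\Big(\sum_{\ell=n}^Nh_\ell^2\Big)\Big\|_\infty^{1/2}.
\]
\end{thm}
\begin{proof}
Put $W=\mathscr M^{(2)}S_N$, $g_0=0$ and
\[
 g_n=\sum_j\Big(\inf_{E_{n,j}}W\Big)N_{n,j}\in\mathscr S_k(\mathscr F_n),
 \qquad 1\leq n\leq N.
\]
Then $g_n\leq W$, and Lemma~\ref{lem:coeff} for $F=(f_1,\dots,f_n)$ gives
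$S_n\lesssim g_n$. By knot insertion \cite{Boehm},
$N_{n,j}=\sum_ic_{ij}N_{n+1,i}$ with $c_{ij}\geq0$. Necessarily
$\sum_jc_{ij}=1$, and $c_{ij}=0$ unless $E_{n+1,i}\subset E_{n,j}$. Hence
$g_n\leq g_{n+1}$.

Let $\beta$ be the maximum in the statement. Since $g_n-g_{n-1}$ is a
non-negative element of $\mathscr S_k(\mathscr F_n)$,
\[
 \sum_{\ell=1}^N\int_0^1g_\ell h_\ell^2
 =\sum_{n=1}^N\int_0^1(g_n-g_{n-1})\,P_n\Big(\sum_{\ell=n}^Nh_\ell^2\Big)
 \leq\beta^2\|W\|_1\lesssim\beta^2\|S_N\|_1 .
\]
As $f_n^2\leq2\delta_nS_n\lesssim\delta_ng_n$ and
$\sum_n\|\delta_n\|_1=\|S_N\|_1$, the Cauchy--Schwarz inequality finishes the
proof.
\end{proof}

\subsection{$H_1$-$\BMO$ duality for splines}
Put $\Delta_\ell=P_\ell-P_{\ell-1}$. The following estimate takes over the role
of the tower property.

\begin{cor}\label{cor:bmo}
Suppose that $\gamma:=\sup_n\gamma_k(\mathscr F_n)<\infty$ and that the functions
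$\sigma_\ell$ satisfy $\sum_\ell\sigma_\ell^2\leq1$. Then, for all $n\geq1$ and
all $i$,
\[
 \int_{E_{n,i}}\sum_{\ell\geq n}(\Delta_\ell\sigma_\ell)^2
 \leq C_{k,\gamma}|E_{n,i}|.
\]
\end{cor}
\begin{proof}
Take $k'=k$ and $\varphi=\sum_{|j-i|<k}N_{n,j}$, so that
$\charfun_{E_{n,i}}\leq\varphi$ and
$\|\varphi\|_1\lesssim\gamma^{k-1}|E_{n,i}|$. By \eqref{eq:T} and the
Cauchy--Schwarz inequality,
$(\Delta_\ell\sigma_\ell)^2\lesssim(T_\ell+T_{\ell-1})(\sigma_\ell^2)$. Moreover,
$T_{n-1}(\sigma_n^2)\lesssim1$. By the symmetry of $T_\ell$, the integral in
question is thus at most a constant times
\[
 \|\varphi\|_1+\int_0^1\sum_{\ell\geq n}(\sigma_\ell^2+\sigma_{\ell+1}^2)\,
 T_\ell\varphi .
\]
Proposition~\ref{prop:key} gives
$T_\ell\varphi\lesssim\mathscr M^{(p)}\varphi$ for $\ell\geq n$, and it remains
to apply \eqref{eq:HL}.
\end{proof}

The same proof applies under the convention $P_0=0$ of \cite[Section~4.2]{P}. The
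quantity $\|h\|_{\BMO_k}^2$ defined there is bounded, directly from its
definition, by a constant times the supremum of the averages of
$\sum_{\ell\geq n}(\Delta_\ell h)^2$ over the intervals $E_{n,i}$. So
Corollary~\ref{cor:bmo} bounds $\sum_\ell\Delta_\ell\sigma_\ell$ in $\BMO_k$.
With this bound and Theorem~\ref{thm:duality}, the Hahn--Banach argument for
$H_{1,k}^*=\BMO_k$ in \cite[Theorem~4.2]{P} applies unchanged.

\begin{rem}
The factor $\sqrt{\log(2\gamma)}$ in Theorem~\ref{thm:main} has the right order
for $k=1$, $k'=2$. In particular, the regularity hypothesis cannot simply be
omitted from that theorem.

To see this, fix $N\geq1$ and $\varepsilon=2^{-N-1}$. For $1\leq n\leq N$, let
$f_n=\varepsilon^{-1}\charfun_{[0,\varepsilon]}$ and let $\mathscr F_{n-1}$ have
the knots $0,\varepsilon,2^{-n},2^{-n+1},\dots,1$. For $n>N$, let $f_n=0$ and
$\mathscr F_{n-1}=\mathscr F_{N-1}$. Then $\gamma\leq2^N$ and
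$\|S_N\|_1=\sqrt N$.

For $n\leq N$, put $g=P_{n-1}'f_n$. Let
$\varphi\in\mathscr S_2(\mathscr F_{n-1})$ take the values $-1$ at $0$, $2$ at
$\varepsilon$, and $0$ at the other knots. Then
\[
 \frac12=\int_0^1f_n\varphi=\int_0^1g\varphi
 =\frac\varepsilon2\,g(\varepsilon)
 +\frac{2^{-n}-\varepsilon}{3}\big(2g(\varepsilon)+g(2^{-n})\big),
\]
so $\max(|g(\varepsilon)|,|g(2^{-n})|)\geq2^{n-1}$. The function $g$ is affine on
$[\varepsilon,2^{-n}]$, and $J_n=(2^{-n-1},2^{-n})$ makes up at least half of
this interval. Hence $\int_{J_n}|g|\gtrsim1$. As the intervals $J_n$ are
disjoint, the left-hand side in Theorem~\ref{thm:main} is at least a constant
times $N=\sqrt N\,\|S_N\|_1$.
\end{rem}

\end{document}
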